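\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand \M {\bar{\mathcal{M}}}
\newcommand \poly {\operatorname{poly}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Finiteness of the Meander Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\M_n$ be the number of closed meanders with $2n$ crossings, and let $R$ be the growth rate of these numbers. We prove that there is a constant $\alpha$ such that $\M_n\geq R^n n^{-\alpha}$ for infinitely many $n$. Thus the critical exponent of meanders, conjectured to be $(29+\sqrt{145})/12$, cannot be infinite, and some derivative of the meander generating function diverges at the critical point. The proof cuts meanders into pieces that can be glued to their mirror images, with the two curves exchanged, without creating new components.

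\smallskip
\noindent \textbf{Keywords:} meander, critical exponent, bipolar orientation, reflection positivity.
\end{abstract}

\maketitle

\section{Introduction}
A closed meander consists of two simple closed curves on the sphere that cross transversely (see Section~\ref{sec: definitions} for the precise conventions). We write $\M_n$ for the number of rooted closed meanders with $2n$ crossings. This sequence begins $1,2,8,42,262,\dots$

The problem of counting meanders goes back to P.~Rosenstiehl and V.~Arnol'd; its history is told in~\cite{Z23}. The sequence is supermultiplicative, so $R=\lim \sqrt[n]{\M_n}$ exists and $\M_n\leq R^n$. Albert and Paterson~\cite{AP05} proved that $11.380\leq R\leq 12.901$. The central conjecture of the subject, due to Di~Francesco, Golinelli and Guitter~\cite{DGG00}, is that
$$
\M_n\sim \mathrm{const}\cdot R^n n^{-\alpha},\qquad \alpha=\frac{29+\sqrt{145}}{12}.
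$$
It has been tested numerically~\cite{JG00} and extended to a conjectural scaling limit~\cite{BGS22}. Among the rigorous results are the asymptotics for a fixed number of minimal arcs~\cite{DGZZ20}, Belousov's factorization, which reduces the enumeration to that of irreducible meanders~\cite{B26}, and the ratio limit $\M_{n+1}/\M_n\to R$ (see~\cite{A26}).

None of these results shows that the correction $\M_nR^{-n}$ is on a polynomial scale. As far as we know, it has remained possible that it decays faster than every power of $n$.

Here we exclude this possibility. We show that for some finite $\alpha$
$$
R^n n^{-\alpha}\leq \M_n\leq R^n\qquad\text{for infinitely many } n
$$
(Theorem~\ref{thm: main}). Equivalently, some derivative of the generating function is infinite at $1/R$ (Corollary~\ref{cor: derivative}). We do not obtain the bound for all $n$, and the proof gives no numerical value of $\alpha$.

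A lower bound requires a way of making small meanders out of a large one. Closing up a piece by hand has a cost exponential in the length of its boundary. Gluing it to its mirror image creates many components. Our starting point is that along certain curves a piece can be glued to its mirror image \emph{with the two curves exchanged}, and then no new components appear. For disks of a special kind, which we call caps, the result is a meander (Lemma~\ref{lem: caps}). If the correction decayed faster than every power, large caps would therefore be very rare (Proposition~\ref{prop: frames}). On the other hand, almost every meander has many places at which a bounded number of surgeries produces a large cap (Propositions~\ref{prop: nests} and~\ref{prop: cap}).

Several ingredients are classical. We encode connectivity locally as in Temperley's bijection (see~\cite{KPW00}), and we obtain a bipolar orientation as in~\cite{FOR95}. Proposition~\ref{prop: frames} is modelled on the chessboard estimates of statistical mechanics~\cite{FILS78} and on Haagerup's inequality~\cite{H79}. Hilbert space methods are known to apply to systems of curves with a positive integer weight per component (see~\cite{NZ18}), whereas meanders correspond to the weight tending to zero. The counting of local modifications follows Kesten~\cite{K63}, and we also use planar separators~\cite{LT80} and Wilson's algorithm~\cite{W96}.

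Section~\ref{sec: definitions} contains the definitions. Section~\ref{sec: tiles} develops the reflection argument, Section~\ref{sec: nests} constructs caps, and Section~\ref{sec: asymptotics} combines the two.

\section{Basic definitions}\label{sec: definitions}
\begin{definition}
A \emph{meander} is a pair of simple closed curves in the oriented sphere, one \emph{red} and one \emph{blue}, that meet transversely in a non-empty finite set of \emph{crossings}. The red curve is oriented, and one crossing is chosen as the \emph{root}. Meanders are considered up to orientation-preserving homeomorphisms. The \emph{size} of a meander is the number of its crossings.
\end{definition}

There are $\M_n$ meanders of size $N=2n$. We put
$$
\mu=\sqrt R,\qquad b_{2n}=\M_n\,\mu^{-2n}\leq 1 .
$$

A meander is a 4-regular plane graph. Its faces are \emph{upper} or \emph{lower} according to whether they lie to the left or to the right of the red curve. We orient the blue curve so that it enters the upper side at the root. The crossings other than the root are ordered along the red curve, and we denote this order by $<$. An \emph{interval} is a set of consecutive crossings. A face \emph{touches} a set of crossings if one of its crossings belongs to this set.

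The letters $C$ and $c$ denote positive absolute constants that may change from line to line, and $\poly(m)$ denotes a quantity bounded by $m^C$. A property holds for \emph{almost every} meander if, for some $\varepsilon>0$ and all large $N$, it fails for at most $\mu^Ne^{-\varepsilon N}$ meanders of size $N$. Here $\varepsilon$ may depend on the parameters of the property. We often use the fact that an $N$-element set has at most $(eN/J)^J$ subsets of cardinality at most $J\leq N$.

\begin{lemma}\label{lem: faces}
For each $d\geq 10$, in almost every meander of size $N$ the faces of degree at least $d$ have total degree at most $CN/d$.
\end{lemma}
\begin{proof}
If the total degree exceeds $C_0N/d$, the boundaries of these faces contain $J=\lfloor C_0N/(2d^2)\rfloor$ disjoint sequences of $d$ consecutive sides. In each sequence choose a red side and a blue side, in one of at least $d^2/5$ ways, and push a finger of the first across the second. The resulting meander, with the $J$ new bigons marked, determines the original meander and the choices. Hence the number of exceptional meanders is at most $\mu^{N+2J}(CN/J)^J(d^2/5)^{-J}\leq\mu^N(C/C_0)^J$. Take $C_0$ large.
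\end{proof}

\subsection{Ownership}
Color the faces black and white in a checkerboard pattern, so that the upper face along the red edge entering the root is white. The two white faces at the root are the \emph{poles}. They lie on opposite sides of both curves.

The faces on one side of the red curve, joined across blue edges, form a tree that contains one pole. We say that a face other than the pole \emph{owns} the blue edge through which its path to the pole leaves it. If the face does not touch the root, this is the edge joining its first and last crossings. Exchanging the colors, we also let each face other than the poles own one red edge. Every edge has exactly one owner.

Conversely, such an assignment certifies connectivity.

\begin{lemma}\label{lem: connectivity}
Consider a system of red and blue curves in a disk or in the sphere, where curves of the same color are simple and disjoint. Suppose that each blue edge is owned by one adjacent face, and that no face owns two blue edges.
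\begin{enumerate}
\item In the disk, if every face away from the boundary owns a blue edge, then no red curve is closed.
\item In the sphere, if all faces but two own a blue edge, and these two are adjacent to the same red curve, then there is no other red curve.
\end{enumerate}
In both cases the assignment is determined by the set of faces that own no blue edge.
\end{lemma}
\begin{proof}
A disk bounded by a red curve, with nothing red inside, contains more faces than blue edges. So one of its faces owns no blue edge. This proves (1). If the sphere contains several red curves, there are two such disks with different boundaries, which proves (2). In both cases the faces and the blue edges form a forest, and the assignment directs each of its trees to the face that owns no blue edge.
\end{proof}

\subsection{Seams}\label{sec: seams}
Let $G$ be the plane graph whose vertices are the white faces and whose edges are the crossings. A \emph{seam} is a directed curve without self-intersections that runs in white faces and passes between them through crossings, each crossing being used at most once. Paths and cycles of $G$ are seams, but a seam may also visit a face more than once. The part of a seam between two consecutive crossings is a \emph{passage}.

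Each white face other than the poles places a \emph{token} on each of the two edges it owns. For a passage through such a face, put
$$
t=(\text{number of tokens of the face to the left of the passage})-1 .
$$
For a seam $\gamma$, let $\tau(\gamma)$ be the sum of $t$ over its passages. For a passage from a crossing $u$ to a crossing $v$, the description of the owned blue edge gives
\begin{equation}\label{eq: order}
t=\pm\mathbf 1_{\{u<v\}}+t_0 .
\end{equation}
The sign is $+$ in upper faces and $-$ in lower faces. The term $t_0$ depends only on the order of $u$ and $v$ along the blue curve and on the sides of the two curves on which the passage lies.

A passage is \emph{smooth} if $t=0$. A red and a blue edge of a face split its corners into two groups of odd cardinality. A smooth passage is \emph{straight} if it leaves the face through the middle corner of its group. Thus a seam with straight passages is determined by its first crossing, its direction and its length.

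The quantity $\tau$ is a rotation number. View each white face as a round disk with the tokens at the ends of the horizontal diameter, and foliate it by vertical segments. Foliate the poles radially, and continue the leaves lengthwise through the crossings. Along a passage, the tangent turns by $-\pi t$ relative to the resulting line field.

Consider the cycle of $G$ that has a given black face on its left. It has one passage for each edge of the face, with $t=-1$ if the black face owns this edge and $t=0$ otherwise. The tangent therefore turns by $2\pi$, and the line field extends over the black face without singularities. Later we also use other placements of two tokens per white face. The same construction then gives a line field with at most one singular point in each black face.

\subsection{Swaps}
A \emph{chord} is an arc in a face with both ends on red edges. The \emph{surgery} along a chord replaces two short red arcs at its ends by two parallel copies of the chord. It splits one face and merges two others.

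\begin{definition}
A \emph{crossing pair} consists of an upper and a lower chord whose ends alternate along the red curve. A \emph{swap} is the surgery along both chords of a crossing pair.
\end{definition}

If the chords are $ab$ and $cd$, where $a<c<b<d$, then the swap exchanges the red arcs $(a,c)$ and $(b,d)$ and keeps their directions. In particular, the result is again a meander. A swap is undone by another swap.

\section{Tiles and caps}\label{sec: tiles}
In this section, we bound the number of meanders that contain many pieces from a given family. The bound involves the operator norm of a matrix that counts these pieces.

\subsection{Frames and tiles}
\begin{definition}
Take a meander and several vertex-disjoint cycles of $G$ that bound disjoint closed disks not meeting the poles. Remove the interiors of these disks, which we call \emph{holes}. The white faces on the cycles become \emph{partial}. A \emph{frame} is the remaining diagram together with an assignment of each of its edges to one adjacent face, such that:
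\begin{itemize}
\item the poles own nothing;
\item every other entire face owns one red and one blue edge;
\item along each hole, two partial faces (the \emph{ends} of the hole) own two edges each, and the other partial faces own one edge each.
\end{itemize}
\end{definition}

The assignment need not be inherited from the meander. A meander itself is a frame without holes.

\begin{lemma}\label{lem: orientation}
The graph $G$ of a frame has an acyclic orientation whose only source and sink are the poles. A passage is smooth if and only if it joins an incoming and an outgoing crossing. Each hole is bounded by two directed paths joining its ends.
\end{lemma}
\begin{proof}
Give each partial face that owns one edge a second token on the side of the hole. The cycle around a hole then has $\tau=-2$, so the line field extends over the holes. Its only singular points are the poles, which have index $1$, so the field is orientable. This orients $G$, and every vertex other than the poles has both incoming and outgoing edges.

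A directed cycle avoids the poles and has $\tau=0$. By the Poincar\'e--Hopf theorem it separates the poles. This is impossible, because they are joined by the root crossing.
\end{proof}

We slit the sphere along the root edge of $G$ and draw the orientation as pointing north.

\begin{definition}
A \emph{tile} is the part of a frame between two directed paths that have the same ends and no other common vertex, provided that it contains no hole. These paths are its \emph{west} and \emph{east sides}. Each side is divided into subpaths, called \emph{runs}, and each run is directed either north or south. The vertices separating the runs are \emph{breaks}. The \emph{size} of a tile is the number of its crossings, where crossings on the sides are counted with weight $1/2$.
\end{definition}

Inside a tile, the two ends own nothing, and each other face on a side owns exactly one edge. The \emph{type} of a tile records its size, the lengths and directions of its runs, and the colors of the edges owned at the breaks. The \emph{state} of a side is the following list:
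\begin{itemize}
\item for each crossing, the color of the more northern of the two edges of the tile that end there;
\item for each inner vertex of a run, the color of the edge it owns in the tile, and the number of corners between this edge and the crossing through which the run leaves.
\end{itemize}
On the west side the colors are recorded with red and blue exchanged.

With this convention, two runs facing each other have the same state exactly when gluing them gives transverse crossings, faces owning one edge of each color, and straight passages. The \emph{mirror image} $Q^*$ of a tile $Q$ is obtained by reflecting it from west to east and exchanging the colors. This interchanges the two sides and \emph{preserves their states}.

For a family of tiles of one type and of size $v$, let $T(s,s')$ be $\mu^{-v}$ times the number of its tiles with west state $s$ and east state $s'$. All matrix norms are $\ell^2$ operator norms.

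A \emph{fan} is a row $Q_1Q_2^*Q_3\cdots Q_{2q}^*$, where the $Q_i$ belong to the family, adjacent sides have equal states, and so do the two outer sides. There are
\begin{equation}\label{eq: fans}
\mu^{2qv}\operatorname{tr}(TT^{\top})^q\geq \mu^{2qv}\|T\|^{2q}
\end{equation}
fans. Every face in the interior of a fan owns one edge of each color. By Lemma~\ref{lem: connectivity}, a fan contains no closed curve, and its ownership is determined by the curves and the outer states.

If the type has $k$ runs, the cuts inside a fan consist of at most $qk$ straight runs. They can be recovered from the set of the first and last crossings of these runs, with a bounded amount of data at each. Therefore
\begin{equation}\label{eq: multiplicity}
\text{at most $(Cv/k)^{2qk}$ fans have the same curves and outer states.}
\end{equation}

\begin{lemma}\label{lem: tiles}
For a type of size $v$ with $k$ runs, $\|T\|\leq (Cv/k)^{k}$.
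\end{lemma}
\begin{proof}
Join the ends of the arcs of each color outside a fan so as to obtain a single curve. This gives a meander of size $2qv+O(1)$, where the constant depends only on the type. The added part can be specified in a number of ways polynomial in $q$. There are at most $\mu^N$ meanders of size $N$, so the claim follows from \eqref{eq: fans} and \eqref{eq: multiplicity} as $q\to\infty$.
\end{proof}

\subsection{Filled frames}
A \emph{filling} is a disk cut out of a meander along a cycle of $G$, with two boundary vertices chosen as ends. Its edges are assigned to adjacent faces so that each boundary face other than the ends owns one edge. Its sides, runs, states and size are defined as for tiles.

Let $\mathcal B$ be a family of fillings with at most $C$ runs each. Its matrix $B$ has rows and columns indexed by the runs and states of the west and east sides. An entry is the sum of $\mu^{-\mathrm{size}}$ over the corresponding fillings. A \emph{filled frame} is a frame with a filling from $\mathcal B$ in each hole, such that the ends agree and the states agree along all runs.

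\begin{prop}\label{prop: frames}
The number of filled frames of size $N$ with $J\geq1$ holes is at most
$$
\mu^N(CN/J)^{CJ}\,\|B\|^J .
$$
\end{prop}
\begin{proof}
Leave the north end of each hole by some outgoing crossing, and continue straight until reaching a pole, a hole or a path drawn earlier. Do the same southwards from the south end. These paths, the boundaries of the holes and the root edge form an acyclic plane graph with one source and one sink. We call it the skeleton.

As in every plane bipolar orientation~\cite{FOR95}, each face of the skeleton is bounded by two directed paths. Moreover, the faces can be swept from west to east, so that each step replaces the west side of one face by its east side in a directed path between the poles.

Declare the branch vertices of the skeleton, the ends of the holes and the breaks of the fillings to be breaks. The skeleton then consists of $O(J)$ straight runs, and its faces other than holes are tiles. Record the following data:
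\begin{itemize}
\item the skeleton, with the lengths and directions of its runs;
\item the positions of the holes and the sizes of the tiles;
\item for each part of a face at a break, its number of corners and the position and color of the edge it owns, if any.
\end{itemize}
This is a decorated planar map with $O(J)$ edges and $O(J)$ integers of sum $O(N)$. So there are at most $(CN/J)^{CJ}$ records.

Fix a record. Each crossing of the skeleton, and each vertex that is not a break, contributes the same entry to the states of the two adjacent pieces. By the sweep, $\mu^{-N}$ times the number of filled frames is at most a constant times the norm of a product of matrices. This product has a factor $\mathrm{Id}\otimes T\otimes\mathrm{Id}$ for each tile and a factor $\mathrm{Id}\otimes B'\otimes\mathrm{Id}$ for each hole, where $B'$ is entrywise dominated by a submatrix of $B$.

Let the tiles have sizes $v_i$ and $k_i$ runs. Since $\sum v_i\leq N$ and $\sum k_i\leq CJ$, Lemma~\ref{lem: tiles} and the concavity of the logarithm bound their contribution by
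$$
\prod_i(Cv_i/k_i)^{k_i}\leq (CN/J)^{CJ}.\qedhere
$$
\end{proof}

\subsection{Meanders made of fans}
Suppose that the first tile of a fan occurs in a meander, away from the poles. Slit this meander along the west side of the tile and insert the fan. By Lemma~\ref{lem: connectivity} the result is a meander, and its ownership agrees with that of the tiles. The next lemma shows that such meanders have nearly the full growth rate.

\begin{lemma}\label{lem: fan meanders}
There are arbitrarily large $v$ with the following property. For infinitely many $N$, at least $\mu^N v^{-CN/v}$ meanders of size $N$ are obtained by inserting fans of tiles of size $v$ into one fixed slit of one fixed meander.
\end{lemma}
\begin{proof}
Fix a large $V$. We first show that almost every meander contains $N/\poly(V)$ tiles with no common faces, each of size between $V/4$ and $CV^2$ and bounded by at most $C$ straight runs.

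The middle outgoing crossings of the vertices other than the poles form, together with the root crossing, a spanning tree of $G$. Root the dual tree at a black face touching the root, and give each black face a weight equal to its degree. The total weight is $2N$, and the size of a tile is half the weight of its black faces.

Working from the leaves, cut off a connected cluster as soon as its weight reaches $V$. If the top face of a cluster has degree $d$, the cluster has weight at most $(V+1)d$. By Lemma~\ref{lem: faces}, the clusters whose top faces have degree at least $CV$ have total weight at most $N$. Hence there are at least $cN/V^2$ clusters. They form a tree, so at least half of them have at most one child. By Markov's inequality, at least $cN/V^2$ of these have weight at most $CV^2$.

Such a cluster is the region inside one fundamental cycle, possibly with the region inside a second one removed. Each fundamental cycle consists of two straight paths directed north. Join the two ends of the inner cycle to the outer cycle by straight paths going north and south. This divides the cluster into at most two tiles, and we keep the larger one.

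By Lemma~\ref{lem: faces}, we may discard the tiles that meet a pole or a face of degree at least $V^3$. Each remaining tile shares a face with at most $\poly(V)$ others, so we can choose the required family greedily.

Apply Proposition~\ref{prop: frames} to the family of all tiles obtained in this way. Since there are $\mu^{N-o(N)}$ meanders of even size $N$, its matrix has norm at least $1/\poly(V)$. There are $\poly(V)$ types, so the tiles of some type, of size $v$, satisfy $\|T\|\geq v^{-C}$. Now use \eqref{eq: fans} and \eqref{eq: multiplicity}, with an outer state that is the most frequent one for infinitely many $q$.
\end{proof}

\subsection{Caps}
Gluing a tile to a mirror image along both sides may create many closed curves that separate the two ends. For the following fillings this does not happen.

\begin{definition}
A \emph{cap} is a filling with the following properties.
\begin{itemize}
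\item Each side is a single run.
\item Each boundary face, including the two ends, owns one edge.
\item Each other face owns one edge of each color, except that two faces adjacent along a red edge own only a red edge each.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem: caps}
The matrix $B_r$ of all caps of size $r$ satisfies $\|B_r\|^2\leq Cr^C\,b_{2r}$.
\end{lemma}
\begin{proof}
At the cost of a constant factor, fix the directions of the runs and the colors owned at the ends. The sum of the squares of the entries is $\mu^{-2r}$ times the number of pairs of caps $(D_1,D_2)$ that have the same states on both sides.

Glue $D_1$ to $D_2^*$ along the whole boundary. In the resulting sphere, the only faces owning no blue edge are the two exceptional faces of $D_1$. The only faces owning no red edge are the two exceptional faces of $D_2^*$. By Lemma~\ref{lem: connectivity}, applied to both colors, we obtain a meander of size $2r$.

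The exceptional faces determine the ownership. The common boundary consists of two straight runs, so it is determined by four crossings and bounded additional data. Hence each meander arises from at most $Cr^C$ pairs.
\end{proof}

\section{Nests}\label{sec: nests}
In this section, we show that large caps can be produced in many places of almost every meander.

\subsection{A preliminary lemma}
We need to know that a typical small region is visited by the red curve only during a few short periods. Two known results are used.

The first is the theorem of Lipton and Tarjan~\cite{LT80}. Every planar graph with $g$ vertices has a set of at most $\varepsilon g$ vertices whose removal leaves components with at most $C\varepsilon^{-2}$ vertices.

The second is Wilson's algorithm~\cite{W96}. Consider the spanning forests of a finite network with a prescribed set of roots, weighted by the product of the conductances. Such a forest can be sampled by adding loop-erased random walks, started from the vertices in any order and stopped on reaching the roots or the earlier paths.

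\begin{lemma}\label{lem: partition}
For each large $u$, the crossings of almost every meander of size $N$ can be partitioned so that at most $N/u$ edges join different parts, and each part is covered by three red arcs with $\poly(u)$ crossings.
\end{lemma}
\begin{proof}
Put $\varepsilon=u^{-2}$, $p=\varepsilon^{11}$ and $n=\lceil\varepsilon^{-23}\rceil$.

\emph{Step 1: switches.} A \emph{switch} is a small disk, not containing the root, that meets the meander in one blue arc and two red arcs, in one of two forms. In the first form, the blue arc crosses each red arc once. In the second form, it crosses one red arc twice and then the other twice, and the ends of the first red arc lie on its left and those of the second on its right. The two forms have the same boundary. Every blue edge away from the root gives a switch of the first form, and each crossing belongs to boundedly many switches.

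For a set $X$ of disjoint switches of a meander $M$, put
$$
w(M,X)=\mu^{-\operatorname{size}(M)}p^{|X|}(1-p)^{s(M)-|X|},
$$
where $s(M)$ is the number of all switches of $M$. The total weight of the pairs of size at most $2N$ is at most $2N$. Two pairs belong to the same \emph{class} if they differ only in the forms of the switches in $X$.

Fix a class and let $g=|X|$. Let $\Lambda$ be the 4-regular plane graph whose vertices are these switches and whose edges are the red arcs between them. Let $H$ be the graph whose vertices are the upper faces of $\Lambda$ and whose edges are the switches. Call a switch upper or lower according to the side on which the region between its two red arcs lies.

The red curve is connected if and only if the upper switches form a spanning tree of $H$. In that case the lower switches form the dual tree. Changing one form changes $s(M)$ by $O(1)$. So, up to factors $e^{O(pg)}$, the weights in the class are proportional to those of the spanning trees of $H$ with conductances $\mu^{\pm2}$.

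\emph{Step 2: bad components.} Choose, once for the whole class, a set $X_0$ of at most $\varepsilon g$ switches such that the components of $\Lambda\setminus X_0$ have at most $C\varepsilon^{-2}$ vertices. Each component is a connected set of edges of $H$, and also of its dual.

Suppose that the red curve is cut, outside the switches, into at most $\varepsilon^{11}g$ \emph{long arcs}. Call a component \emph{bad} if two of its switches lie on the same side and join different pairs of distinct long arcs. We claim that, for large $g$, the pairs for which some choice of long arcs gives more than $\varepsilon^3g$ bad components carry a fraction at most
\begin{equation}\label{eq: wilson}
\exp(-c\varepsilon^{10}g)
\end{equation}
of the weight of the class.

By symmetry, consider trees with at least $\varepsilon^3g/2$ components that are bad on the upper side. Take the subtree spanned by the vertices of $H$ adjacent to the cut points. Declare these vertices and the branch vertices of the subtree to be roots. There are at most $J=\lceil2\varepsilon^{11}g\rceil$ roots, and they divide the subtree into at most $J$ paths. The edges of one path split the cut points in the same way, so they join the same pair of long arcs. Thus each bad component contains edges of two different paths.

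Delete one end edge of each path. The tree becomes a forest with the given roots, in which each path leads to a root. Divide the paths into two groups so that at least half of the bad components contain edges of both groups. Let $Y$ consist of the roots and the vertices of the first group. Let $S$ be the set of vertices outside $Y$, of degree at most $20\varepsilon^{-3}$, that are incident to a component which is also incident to $Y$.

Apart from at most $J$ components containing deleted edges, each component with edges of both groups supplies its own non-root vertex of the second group. At most $\varepsilon^3g/10$ vertices have degree above $20\varepsilon^{-3}$. Hence the second group contains at least $\varepsilon^3g/10$ vertices of $S$.

Let $c(x)$ be the total conductance at a vertex $x$, and let $\mathcal E$ be the Dirichlet form of $H$. If $f$ vanishes on $Y$, the Cauchy--Schwarz inequality along a path inside each component gives
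$$
\sum_{x\in S}c(x)f(x)^2\leq C\varepsilon^{-7}\mathcal E(f).
$$
Consider the random walk killed on $Y$ and observed only on $S$. Its transition matrix is self-adjoint in $\ell^2(S,c)$. Applying the inequality to harmonic extensions of functions on $S$, we see that its norm is at most $1-c\varepsilon^7$. Therefore, for a suitable $\lambda=1+c\varepsilon^7$, the number $\nu$ of visits to $S$ before hitting $Y$ satisfies
$$
\sum_{x\in S}\mathbb E_x\lambda^{\nu}\leq Cg .
$$

Fix the roots and the starting points of the first group, and run Wilson's algorithm from these points. This determines $Y$ and $S$. Continue from the first vertex in $S$ of each path of the second group. The resulting paths are contained in the ranges of independent walks stopped on $Y$. Sum over the possible sets of at most $J$ starting points. The probability that the paths contain at least $\varepsilon^3g/10$ vertices of $S$ is then at most
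$$
\lambda^{-\varepsilon^3g/10}\sum_{j\leq J}\frac{(Cg)^j}{j!}\leq \exp(-c\varepsilon^{10}g)\,(Cg/J)^J .
$$
There are $(Cg/J)^{CJ}$ choices of the roots, the first starting points and the deleted edges. Each forest extends to a tree by adding fewer than $J$ edges, so the total weight of the forests is at most $(Cg/J)^J$ times that of the trees. All these factors, as well as $e^{O(pg)}$, are $\exp(O(\varepsilon^{11}\log(1/\varepsilon)\,g))$. This proves \eqref{eq: wilson}.

\emph{Step 3: the partition.} Let $M$ have size $N$, and include each switch in $X$ independently with probability $p$. By Harris's inequality, the chosen switches are disjoint with probability at least $e^{-Cp^2N}$. Put $k=C_1\varepsilon pN$, where $C_1$ is a large constant. Except with probability $e^{-cpN/u}$, we have $pN/2\leq|X|\leq CpN$ and the following property.

\begin{itemize}
\item[$(*)$] Cut the red curve into at most $k$ arcs and distribute them among groups. If at least $N/(2u)$ blue edges join different groups, then more than $k$ of these edges are switches of the first form in $X$.
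\end{itemize}

Indeed, by planarity at most $4k$ pairs of arcs are joined by blue edges. So only $(CN/k)^k$ sets of blue edges arise in $(*)$, and Chernoff's bound applies to each of them. Since $p\ll1/u$, the sets $X$ with all these properties have total weight at least $\mu^{-N}e^{-Cp^2N}$.

For such an $X$, cut the red curve into $O(N/n)$ long arcs with at most $n$ crossings each. Suppose that there are at most $\varepsilon^3|X|$ bad components. Let $X_1$ be the union of $X_0$ and the bad components, so that $|X_1|\leq C\varepsilon|X|$. Cut the red curve also at the four ends of each switch in $X_1$. This gives at most $k$ short arcs. Group together the short arcs that are linked by switches of $X\setminus X_1$.

All the switches linking one group belong to one component, which is not bad. Hence the group meets at most three long arcs. Only switches of $X_1$ join different groups. By $(*)$, at most $N/(2u)+k\leq N/u$ edges join different groups, so the groups form the required partition.

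Thus, if $M$ has no such partition, all these pairs $(M,X)$ are among those estimated in \eqref{eq: wilson}. The number of such meanders is therefore at most
$$
2N\mu^N\exp(Cp^2N-c\varepsilon^{10}pN),
$$
and the exponent is negative because $p=\varepsilon^{11}$.
\end{proof}

\subsection{The number of nests}
Let $L$ be a large absolute constant, to be fixed in Proposition~\ref{prop: cap}. Let $C_0$ be sufficiently large in terms of $L$.

\begin{definition}
An \emph{$m$-nest} is a sequence of intervals $I_0\subset I_1\subset\dots\subset I_L$ such that:
\begin{itemize}
\item[(N1)] for $j<L$, each face touching $I_j$ has all its crossings in $I_{j+1}$;
\item[(N2)] the \emph{collar} $I_L\setminus I_0$ has at most $m^{C_0}$ crossings;
\item[(N3)] $I_0$ contains a non-empty set $U$ with at most $|U|/m$ edges leaving it.
\end{itemize}
\end{definition}

The interval $I_0$ may be arbitrarily long. We make two observations.

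First, among the upper faces touching $I_j$, take the one nearest to the pole. The blue edge it owns \emph{spans} $I_j$, that is, it has one end before $I_j$ and one end after it. By (N1), both ends lie in $I_{j+1}$. The same holds on the lower side. In particular, a blue edge joins the two parts of the collar, so a crossing belongs to the collars of at most $\poly(m)$ nests.

Second, each interval is enclosed by a simple closed curve that crosses exactly the edges leaving the interval. Condition (N1) says that no face meets two of these $L+1$ curves. Every face meeting one of them touches the collar.

\begin{prop}\label{prop: nests}
For each large $m$, almost every meander of size $N$ has at least $N/\poly(m)$ different $m$-nests.
\end{prop}
\begin{proof}
\emph{Step 1: nested curves.} Apply Lemma~\ref{lem: partition} with $u=4m$ and split the parts into connected components. This gives $N/\poly(m)$ disjoint connected sets $U_0$, of cardinality $\poly(m)$, with at most $|U_0|/m$ edges leaving each.

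We enlarge them a bounded number of times. Suppose that each crossing lies in at most $\poly(m)$ of the sets $U_j$. By Lemma~\ref{lem: faces}, after discarding a small fraction of the sets, all faces touching them have degree $\poly(m)$. Let $U_j^+$ be the set of crossings of the faces touching $U_j$. Apply Lemma~\ref{lem: partition} with $u$ equal to a sufficiently high power of $m$. After discarding another small fraction, each $U_j^+$ lies in one part. Let $U_{j+1}$ be the union of those of the three corresponding red arcs that meet $U_j^+$. These sets are connected, and again each crossing lies in at most $\poly(m)$ of them.

Stop at a large constant index $\ell$. We may keep $P\geq N/\poly(m)$ sequences for which no face touches two of the sets $U_\ell$ and none of these sets contains the root.

Fix one sequence. Take a thin neighborhood of the subgraph spanned by $U_j$, and let $\Gamma_j$ be its boundary component facing the root. The curves $\Gamma_j$ are nested, each crosses the red curve at most six times, and no face meets two of them. Call the annulus between two consecutive curves a \emph{layer}. The red curve outside $U_\ell$ consists of at most three arcs, so all layers but three have their crossings in $U_\ell$. We keep a long sequence of consecutive layers with this property.

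\emph{Step 2: reduction to two strands.} A \emph{strand} of an annulus is a red arc that runs in its interior from one boundary curve to the other. Each layer has two, four or six strands.

Suppose that each layer has at most $k$ strands, where $k\geq4$. Consider twelve consecutive layers, bounded by curves that we renumber $\Gamma_0,\dots,\Gamma_{12}$. We claim that after at most one swap their union has at most $k-2$ strands.

If the union has $k$ strands, then each of them crosses each layer exactly once, and no other red arc crosses a layer. Let $s_1,s_2,s_3$ be consecutive strands. A subarc of $\Gamma_6$ joins $s_1$ to $s_2$ without crossing the red curve. The faces along it have red edges only on $s_1$ and $s_2$, and consecutive faces share a blue edge. So one of them contains a chord $e$ from $s_1$ to $s_2$.

In the same way, $\Gamma_3$ and $\Gamma_9$ give chords $f$ and $f'$ from $s_2$ to $s_3$. They lie on the other side of the red curve, and the end of $e$ on $s_2$ lies between their ends. Hence $e$ forms a crossing pair with one of them. The corresponding swap replaces the three strands by one. It does not affect the faces meeting $\Gamma_0$ or $\Gamma_{12}$, and the claim follows.

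Regard the unions of twelve layers as the new layers. After two rounds every layer has two strands. The outer ends of the two strands of a layer bound a red arc that lies inside the outer curve and contains everything red inside the inner curve. Taking these arcs for every second layer, we obtain an $m$-nest whose collar lies in $U_\ell$.

\emph{Step 3: counting.} Suppose that $M$ has fewer than $J=\lfloor N/m^{C_1}\rfloor$ nests, where $C_1$ is large. Choose $J$ of the $P$ sequences and carry out Step~2 for each of them in turn. Call the result $M'$.

A nest of $M'$ is also a nest of $M$, unless its collar lies within distance $\poly(m)$, along the red curve, of a modified face. Indeed, otherwise its enclosing curves and the faces meeting them are unchanged, which gives (N1) and (N2). As for (N3), either $I_0$ is unchanged too, or $|I_0|\geq4m^{C_0+1}$ and we can take $U=I_0$. The modified faces have degree $\poly(m)$, so $M'$ has at most $J\poly(m)$ nests.

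In $M'$, each set $U_\ell$ consists of boundedly many red arcs of length $\poly(m)$, linked by faces of degree $\poly(m)$. So, given a newly created nest, there are only $\poly(m)$ possibilities for the swaps that created it. Consequently the number of meanders $M$ under consideration is at most
$$
\mu^N\binom{J\poly(m)}{J}\poly(m)^J\bigg/\binom PJ\leq\mu^N\big(\poly(m)\,m^{-C_1}\big)^J .
$$
The polynomials here do not depend on $C_1$, and the proposition follows.
\end{proof}

\subsection{From a nest to a cap}
\begin{prop}\label{prop: cap}
Let $Q$ be a tile in a meander $M$, away from the poles. Consider an $m$-nest such that all faces touching $I_{L-1}$ lie in the interior of $Q$. By boundedly many swaps and a change of ownership, both confined to the faces touching $I_{L-1}$, one can turn $M$ into a frame with one hole filled with a cap. The cap lies in the interior of $Q$, its boundary is a straight cycle through a face touching $I_{L-1}$, and its size $r$ satisfies
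$$
r\geq m,\qquad |I_L|\leq r\poly(m).
$$
\end{prop}

The idea is to move the starting point of the red curve into the nest. This gives the line field a singular point of index $1$. Swaps then twist the field around this point so much that the straight paths are forced to close up.

\begin{proof}
\emph{Step 1: crossing pairs.} Let $ab$ be the chord running just under an upper edge that spans $I_{i+1}$ and has its ends in $I_{i+2}$. The lower edges spanning $I_i$ are nested. One of them lies between $a$ and $b$, and another one spans $I_{i+2}$ and has its ends in $I_{i+3}$.

Let $g$ be the last of these edges that lies between $a$ and $b$, and let $g'$ be the next one. Suppose that $g'$ ends after $b$; the other case is symmetric. The face between $g$ and $g'$ contains a chord $cd$, where $c$ is just before the beginning of $g$ and $d$ is just before the end of $g'$. Then $a<c<b<d$, and $I_i$ lies between $c$ and $b$. By (N1), all faces affected by this swap have their crossings in $I_{i+4}\setminus I_{i-1}$.

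Put $W_j=I_{5j}$. We have found a crossing pair \emph{of level $j$} that surrounds $W_j$ and affects only faces with crossings in $W_{j+1}\setminus W_j$. These swaps can be performed independently, and they preserve (N1) for the intervals $W_j$. Let $K$ be a large absolute constant, and put $h=2K+1$ and $L=5(h+10)$. The constants $C$ in Steps~2--5 do not depend on $K$.

\emph{Step 2: a new starting point.} Let $U$ be the set from (N3) or $I_0$ itself, whichever has the larger ratio $\rho$ of crossings to leaving edges. Then $\rho\geq m$ and $|I_L|\leq\rho\poly(m)$.

From each crossing of $U$ go north, continuing straight until reaching a face that has a crossing outside $U$. The number of such faces is at most the number of edges leaving $U$, so one of them is reached from at least $\rho$ crossings. The faces entered on the way from these crossings form a tree $A$ in $G$, incident to at least $\rho$ crossings. Every path in $A$ consists of two smooth paths, so it has $|\tau|\leq1$.

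By symmetry, assume that $A$ contains upper faces, and let $F_0$ be one of them nearest to the pole in the tree of upper faces. Choose a point $o$ on a red edge of $F_0$. Let $\prec$ be the order along the red curve starting from $o$. The faces with crossings both before and after $o$ form two paths in the trees of faces. We call them the upper \emph{spine} $F_0,F_1,\dots$ and the lower spine $F_0',F_1',\dots$, and we follow them only inside $Q$.

To \emph{reroot} a face means to move its token from the blue edge it owns to the edge joining its $\prec$-first and $\prec$-last crossings. Only the faces of the spines are affected. Each of them takes the edge it shares with its predecessor, except that $F_0$ and $F'_0$ put the token at $o$. For a rerooted face, formula \eqref{eq: order} holds with $\prec$ in place of $<$.

For a seam, let $X^+$ be the number of its upper passages going from before $o$ to after $o$, minus the number going the other way. Define $X^-$ in the same way for lower passages. Then $|X^++X^-|\leq1$, and rerooting all faces changes $\tau$ by $X^--X^+$. The tree $A$ meets the upper spine only in $F_0$, so a path in $A$ has $|X^+|\leq1$. Hence
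\begin{equation}\label{eq: tree}
|\tau|\leq4\quad\text{for every path in $A$ after rerooting.}
\end{equation}

\emph{Step 3: the effect of a swap.} Consider a pair of level $j\geq1$, with upper chord $ab$ and lower chord $cd$, where $a<c<b<d$. Let $P$, $\mathrm{In}$ and $P'$ be the sets of crossings in $(a,c)$, $(c,b)$ and $(b,d)$, and let $\mathrm{Out}$ be the rest. The swap exchanges $P$ and $P'$ in both orders.

Take a seam that crosses neither chord. It remains a seam after the swap. Its upper passages between different sets join $\mathrm{In}$ with $P$, or $P'$ with $\mathrm{Out}$. Its lower passages between different sets join $\mathrm{In}$ with $P'$, or $P$ with $\mathrm{Out}$. We obtain three facts.
\begin{enumerate}
\item[(a)] For the order $<$, formula \eqref{eq: order} shows that $\tau$ changes by the net number of exits from $\mathrm{In}$. This number is $0$ or $\pm1$.
\item[(b)] For the order $\prec$, the value of $\tau$ decreases by the net number of entries into $\mathrm{Out}$. This number is $1$ if the seam goes from $\mathrm{In}$ to $\mathrm{Out}$.
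\item[(c)] The number $X^+$ increases by the net number of upper passages from $\mathrm{In}$ to $P$ and from $P'$ to $\mathrm{Out}$. This number is again $1$ if the seam goes from $\mathrm{In}$ to $\mathrm{Out}$, and then $X^-$ decreases by $1$.
\end{enumerate}
If $ab$ is the lower chord and $cd$ is the upper one, the signs are reversed.

\emph{Step 4: a barrier.} From a face touching $W_{h+2}$, go straight north until reaching $\partial Q$. Let $\gamma$ be the part of this path that starts at its last face touching $W_{h+2}$. By (N1), its first crossing lies in $W_{h+3}$, and none of its faces touches $W_{h+1}$.

We now make the upper spine meet $\gamma$ inside the nest. If $\gamma$ passes through a face of this spine that touches $W_{h+4}\setminus W_{h+3}$, we do nothing. Otherwise $\gamma$ does not cross the upper chord of level $h+3$, and we perform the swap of this level. There are two cases.
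\begin{itemize}
\item If $\gamma$ does not cross the lower chord, then by (c) one of its passages with an end in $P\cup P'$ now lies in a face of the upper spine.
\item If $\gamma$ crosses the lower chord, the surgery breaks $\gamma$ by a black face that belongs to the new upper spine. We add to $\gamma$ the cycle of $G$ around this face. This cycle reconnects $\gamma$ and contains the next face of the spine.
\end{itemize}
Treat the lower spine in the same way at level $h+6$. By (N1), the two operations concern disjoint sets of faces. Call the resulting meander $M_1$.

Let $Y$ be the union of $\partial Q$, the path $\gamma$ and the added cycles. It is a connected subgraph of $G$, none of whose faces touches $W_{h+1}$. Each spine meets $Y$ in a face with crossings in $W_{h+8}$. By (a), $Y$ is a union of boundedly many paths, all of whose subpaths have $|\tau|\leq C$. Hence
\begin{equation}\label{eq: barrier}
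\text{any two vertices of $Y$ are joined in $Y$ by a path with $|\tau|\leq C$.}
\end{equation}

\emph{Step 5: a straight cycle.} Among the pairs of levels $1,\dots,2K$, choose $K$ with the same sign in Step~3. Let $M_2$ be obtained from $M_1$ by these swaps. In both meanders, reroot the faces of each spine that precede its first face in $Y$. This includes all faces of the spines that touch $W_h$, because they and their predecessors have their crossings in $W_{h+1}$.

The resulting line field has three singular points in $Q$. One lies in the black face $F_0'$. The white faces have as many tokens on its boundary as it has edges, so the cycle around it has $\tau=0$, and the index is $1$. The other two lie in the black faces that precede $Y$ on the spines, and we join them to $Y$ by short arcs along the spines. Let $\Omega$ be the component containing $o$ of the complement of $Y$ and these arcs. It is an open disk with one singular point, and the field is orientable in it.

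Call a seam a \emph{connection} if it goes from $F_0$ to $Y$ and meets $Y$ only at its end. In each of the two meanders, the values of $\tau$ on any two connections differ by at most $C$. To see this, extend both connections to the singular point. They can be made disjoint by an isotopy in $\Omega$ and by full twists around this point. Neither operation changes the rotation relative to the field, since the index is $1$. Close the two arcs by a path as in \eqref{eq: barrier}. We obtain a simple closed curve, whose rotation is bounded by the Poincar\'e--Hopf theorem.

Next, $M_1$ has a connection that crosses none of the $2K$ chosen chords. Indeed, the two ends of a blue edge can be joined along this edge in the adjacent white face, so cutting the faces along chords does not disconnect $G$. The same curve is a connection in $M_2$, and by (b) its values of $\tau$ in $M_1$ and $M_2$ differ by $K$. Thus, if $K$ is large enough, in one of the two meanders every connection has $|\tau|>10$. From now on we work in this meander.

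Orient the field in $\Omega$. From each white face in $\Omega$ outside $A$, follow the straight path in the direction of the field, stopping on $A$ or $Y$. Suppose that all these paths stop. Then some edge of $G$ joins a face leading to $A$ (or lying in $A$) with a face leading to $Y$ (or lying in $Y$). A path in $A$, the two straight paths and this edge form a connection with $|\tau|\leq7$, by \eqref{eq: tree}. This is a contradiction.

Hence $\Omega$ contains a straight cycle $Z$ disjoint from $A$. Since $\tau(Z)=0$, the disk $D\subset\Omega$ bounded by $Z$ contains the singular point. Therefore $D$ contains $F_0$ and the whole of $A$, and its size is at least $\rho$. The cycle passes through a face touching $I_{L-1}$, because $M$ itself has no directed cycles.

\emph{Step 6: the frame.} Each spine starts inside $D$ and reaches $Y$ outside $D$. Let $F$ be its last face on $Z$ before it first reaches $Y$. Undo the rerooting of the faces after $F$. Give the blue edge between $F$ and the next face of the spine to the part of $F$ outside $D$.

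Now every edge outside $D$ has one owner, and every entire face there, other than the poles, owns one edge of each color. The outer parts of the two faces $F$, one upper and one lower, own two edges each. The other outer parts along $Z$ own one edge each. So the outside of $D$ is a frame.

Inside $D$, each boundary face owns one edge, and the only faces away from the boundary that own no blue edge are $F_0$ and $F_0'$. Thus $D$ is a cap, whose runs are the two arcs of $Z$ between the ends. The tokens at the inner vertices of these runs have not moved, so the states agree.
\end{proof}

\section{Asymptotics of the meander numbers}\label{sec: asymptotics}
\begin{thm}\label{thm: main}
There is a constant $\alpha<\infty$ such that
$$
\M_n\geq R^n n^{-\alpha}\qquad\text{for infinitely many $n$.}
$$
\end{thm}
\begin{proof}
Suppose that $b_N$ decays faster than every power of $N$. By Lemma~\ref{lem: caps}, the same is true of
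$$
\eta(r)=\sum_{s\geq r}\|B_s\|
$$
as a function of $r$. We choose a large $m$, then a much larger $v$ as in Lemma~\ref{lem: fan meanders}, and finally let $N$ tend to infinity along the sequence given by that lemma.

The exceptional set in Proposition~\ref{prop: nests} has at most $\mu^Ne^{-\varepsilon N}$ elements, where $\varepsilon$ depends only on $m$. So, for large $v$, there is a family $\mathcal F$ of meanders as in Lemma~\ref{lem: fan meanders}, each with at least $N/\poly(m)$ nests, such that
\begin{equation}\label{eq: many}
|\mathcal F|\geq\mu^Nv^{-C_1N/v}.
\end{equation}
Here $C_1$ is an absolute constant.

Consider a nest in $M\in\mathcal F$. The curve enclosing $I_{L-1}$ meets $\poly(m)$ faces, all of which have their crossings in the collar. In particular, it avoids the two ends of the fan, whose degrees grow with $N$. Hence, apart from a number of nests bounded independently of $N$, the faces touching $I_{L-1}$ lie in the interior of a union $Q$ of $\poly(m)$ consecutive tiles of the fan. Apply Proposition~\ref{prop: cap} to each such nest separately.

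The \emph{rim} of the nest is the set of faces that touch $I_{L-1}$ or lie on the boundary of its cap. Its \emph{support} is the rim together with the faces inside the cap. If $J$ nests have disjoint supports, their modifications can be made simultaneously, and we obtain a filled frame with $J$ holes. To recover $M$, it suffices to specify $O(J)$ disjoint chords, which can be done in $(CN/J)^{CJ}$ ways. By Proposition~\ref{prop: frames}, the number of $M\in\mathcal F$ having $J$ nests with disjoint supports and with caps of size at least $r$ is at most
\begin{equation}\label{eq: few}
\mu^N\big((CN/J)^C\eta(r)\big)^J .
\end{equation}

Let $\beta>0$ be a small absolute constant, chosen below. Since $\sum j^{-2}<\infty$, each $M\in\mathcal F$ falls under one of two cases.

\emph{Case 1: for some $r=2^j$ with $m/2\leq r\leq v^\beta$, at least $N/(j^2\poly(m))$ nests have caps of size in $[r,2r)$.} For these nests, $I_L$ and the support have cardinality $\poly(r)$.

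A given face belongs to at most $\poly(r)$ of their rims. Indeed, if the face touches $I_{L-1}$, then the collar lies within distance $\poly(r)$ of each of its crossings along the red curve. Otherwise the face lies on the boundary of the cap. In that case one of the two straight paths of $M$ starting from it, to the north or to the south, reaches a face touching $I_{L-1}$ within $4r$ steps.

If two rims are disjoint, the two caps are disjoint or nested. So, if two supports meet, then the rim of one nest meets the support of the other. It follows that a support meets on average at most $\poly(r)$ others. Hence there are $J=\lceil N/r^{C_2}\rceil$ nests with disjoint supports, where $C_2$ is an absolute constant.

Choose $m$ so large that \eqref{eq: few} is at most $\mu^Ne^{-J}$ for all $r\geq m/2$, and put $\beta=1/(2C_2)$. Then $J\geq N/\sqrt v$. Summing over $r$, we see that this case accounts for at most
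$$
\mu^N e^{-N/\sqrt v}\log_2v
$$
meanders.

\emph{Case 2: at least $N/\poly(m)$ nests have caps of size at least $v^\beta$.} Each tile of the fan belongs to at most $v\poly(m)$ of the unions $Q$. So there are $J\geq N/(v\poly(m))$ of these nests whose unions have disjoint interiors, and their supports are disjoint.

The number $m$ is now fixed, while $\eta(v^\beta)$ decays faster than every power of $v$. Hence, for large $v$, the bound \eqref{eq: few} is at most
$$
\mu^Nv^{-2C_1N/v}.
$$

For large $v$ and $N$, the sum of the bounds in the two cases is smaller than the right-hand side of \eqref{eq: many}. This contradiction proves the theorem.
\end{proof}

\begin{corollary}\label{cor: derivative}
Some derivative of $\sum_n\M_nx^n$ tends to infinity as $x$ increases to $1/R$. If the limit
$$
\lim_{n\to\infty}\frac{\log(R^n/\M_n)}{\log n}
$$
exists in $[0,\infty]$, then it is finite.
\end{corollary}
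\begin{proof}
For an integer $k\geq\alpha$, the terms of the series $\sum_n n^k\M_nR^{-n}$ do not tend to zero, so the $k$-th derivative diverges. The second claim is immediate from Theorem~\ref{thm: main}.
\end{proof}

\begin{remark}
In the notation of~\cite{B26}, the number of non-singular open meanders with $2n-1$ intersections is $\mathcal M_{2n-1,0}=\M_n$. So $\mathcal M_{N,0}\geq\mu^NN^{-\alpha'}$ for some $\alpha'$ and infinitely many $N$.
\end{remark}

\begin{remark}
The proof does not control the size of the cap produced by a nest, so it does not say at which scale the polynomial bound holds. Also, the exponent needed in Case~2 depends on $m$. For these reasons we obtain neither a bound for all $n$ nor an explicit $\alpha$.
\end{remark}

\end{document}
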